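\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand\AGL{\mathrm{AGL}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\FF{\mathbb{F}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Inn{\mathrm{Inn}}
\newcommand\la{\langle}
\newcommand\Out{\mathrm{Out}}
\newcommand\PGaL{\mathrm{P\Gamma L}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\ra{\rangle}
\newcommand\SL{\mathrm{SL}}
\newcommand\ZZ{\mathsf{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Which groups satisfy Gasch\"utz's theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

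\begin{abstract}
A complement of a normal subgroup $N$ in a finite group $G$ is a subgroup $K$ with $G=NK$ and $N\cap K=1$. For abelian $N$, Gasch\"utz proved that $N$ has a complement in $G$ once it has one in a subgroup of index coprime to $|N|$. We determine all finite groups $N$ for which this local-to-global principle is valid in every $G$. They are the groups with a characteristic subgroup $M$ such that $N/M$ is abelian, $M\cap\ZZ(N)=1$, and the image of $M$ in $\Aut(N)$ has a complement. This gives a complete answer to a question of Brandis and finishes a classification begun by Sambale.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$ and a normal subgroup $N$, a subgroup $K$ of $G$ is called a \emph{complement} of $N$ in $G$ if $G=NK$ and $N\cap K=1$. When such a subgroup exists, $G$ is said to \emph{split} over $N$. All groups below are finite.

Apart from the Schur--Zassenhaus theorem, the best known source of complements is the following result from 1952. It produces a complement in $G$ from a ``local'' one.

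\begin{theorem}[{Gasch\"utz~\cite{G1952}; see~\cite[Hauptsatz~I.17.4]{H1967}}]\label{thm:G}
    Let $N$ be an abelian normal subgroup of a group $G$, and let $N\leq H\leq G$ with $\gcd(|N|,|G:H|)=1$. If $H$ splits over $N$, then $G$ splits over $N$.
\end{theorem}

\begin{remark}
    Some hypothesis on $N$ is needed. In an example attributed to Baer (see~\cite[\S I.18]{H1967}), $G$ is the central product $\SL_2(3)\circ C_4$, the subgroup $N$ is $Q_8$, and $H$ is the Sylow $2$-subgroup of $G$.
\end{remark}

We say that a group $N$ has the \emph{Gasch\"utz property} if the implication in Theorem~\ref{thm:G} is true for all $G$ and $H$ with $N\trianglelefteq G$, $N\leq H\leq G$ and $\gcd(|N|,|G:H|)=1$. In 1978, Brandis~\cite{B1978} asked whether the commutativity of $N$ can be replaced by a weaker condition. In its full form, which is the subject of Sambale's paper~\cite{S2023}, the problem is as follows.

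\begin{question}\label{ques:1}
    Which groups have the Gasch\"utz property?
\end{question}

Two classes of non-abelian examples are known from earlier work. Rose~\cite{R1971} showed that $N$ has a complement in every group containing it as a normal subgroup if and only if $\ZZ(N)=1$ and $\Inn(N)$ has a complement in $\Aut(N)$. Using a theorem of \v Semetkov~\cite{S1970}, Sambale~\cite{S2023} showed that groups whose Sylow subgroups are all abelian have the Gasch\"utz property. In the other direction, Sambale proved that the property forces $\ZZ(N)\cap N'=1$. He answered Question~\ref{ques:1} for metabelian groups, where this condition is sufficient, and for perfect groups, where the property is equivalent to Rose's condition. The group $(C_3^2\rtimes Q_8)\times C_2$ of order $144$ is posed there as an undecided case. To our knowledge, no criterion for general $N$ has been given, nor any finite procedure for testing a given $N$.

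We share the theme of local complements with the work of Qiao, Su, Xia, Zhang and Zhou~\cite{QSXZZ2025} on a weaker kind of transversal. A subgroup of $G$ is a \emph{perfect code} of $G$ precisely when it has an inverse-closed transversal~\cite{CWX2020}, and a complement is one such transversal. They show that a $2$-subgroup $H$ is a perfect code if and only if it has a complement in each extension $H\la a\ra$ of index $2$ inside $G$. This lets them replace a question on arbitrary overgroups by a splitting question on small extensions governed by the structure of $H$. Their Diamond Lemma then carries transversals from a supplement up to the whole group. For our question, two test extensions suffice: a cyclic extension $N\la a\ra$ and a quotient of the holomorph of $N$.

For $n\in N$, let $\iota(n)$ be the inner automorphism of $N$ induced by $n$. Our main result answers Question~\ref{ques:1} for all groups.

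\begin{theorem}\label{thm:main}
    Let $N$ be a group, and let $m>1$ be an integer coprime to $|N|$. Then the following statements are equivalent, where $G$ ranges over the groups containing $N$ as a normal subgroup:
    \begin{enumerate}[\rm(a)]
        \item \label{enu:a} $N$ has a characteristic subgroup $M$ such that $N/M$ is abelian, $M\cap\ZZ(N)=1$, and $\iota(M)$ has a complement in $\Aut(N)$;
        \item \label{enu:b} if $G/N'$ splits over $N/N'$, then $G$ splits over $N$;
        \item \label{enu:c} if every Sylow subgroup $P$ of $G$ splits over $P\cap N$, then $G$ splits over $N$;
        \item \label{enu:d} $N$ has the Gasch\"utz property;
        \item \label{enu:e} if $N\leq H\trianglelefteq G$ with $G/H\cong C_m$ and $H$ splits over $N$, then $G$ splits over $N$.
    \end{enumerate}
\end{theorem}

The extreme choices $M=1$ and $M=N$ in~\eqref{enu:a} give the abelian groups and Rose's groups. Thus every group with the Gasch\"utz property is assembled from these two mechanisms. Since~\eqref{enu:a} involves only $N$ and $\Aut(N)$, it can be checked by a finite computation.

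In Section~\ref{sec:3}, we prove that~\eqref{enu:a} and~\eqref{enu:b} are equivalent. In Section~\ref{sec:4}, we turn any extension violating~\eqref{enu:b} into one violating~\eqref{enu:e}, and complete the proof. We in fact obtain a more general result, Theorem~\ref{thm:relative}, in which $G$ may induce only a prescribed group of automorphisms of $N$. The proofs do not use the classification of finite simple groups.

In Section~\ref{sec:5}, we relate the Gasch\"utz property to perfect codes and apply the criterion to direct products. The second part of the next theorem decides Sambale's group of order $144$. It also shows that the class of groups with the Gasch\"utz property is not closed under direct products.

\begin{theorem}\label{thm:product}
    Let $F$ be a group, and let $B$ be an abelian group.
    \begin{enumerate}[\rm(a)]
        \item \label{enu:pa} Suppose that the exponent of $F/F'$ divides that of $B$, and that $F\times B$ has the Gasch\"utz property. Then $F'$ has a complement in every group containing $F$ as a normal subgroup.
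        \item \label{enu:pb} If $F$ is the Frobenius group $C_3^2\rtimes Q_8$, then $F\times B$ has the Gasch\"utz property if and only if $|B|$ is odd.
    \end{enumerate}
\end{theorem}

Finally, Section~\ref{sec:6} treats the almost simple groups with socle $\PSL_2(q)$. For the socle itself the answer follows from~\cite{S2023}. Below, $\delta$ and $\phi$ are the diagonal and field automorphisms, and $n_2$ is the $2$-part of an integer $n$.

\begin{theorem}\label{thm:AS}
    Let $T=\PSL_2(q)$ with $q=p^f\geq 4$ and $p$ prime, and let $T\leq N\leq\PGaL_2(q)$. Then $N$ fails to have the Gasch\"utz property if and only if all the following hold:
    \begin{enumerate}[\rm(a)]
        \item $p$ is odd;
        \item $|N/T|_2<f_2$ (in particular, $f$ is even);
        \item $N/T$ contains neither $\delta$ nor $\delta\phi^{f/2}$.
    \end{enumerate}
\end{theorem}

For instance, $A_6$ does not have the property, whereas every larger group with socle $A_6$ does. This suggests the following question.

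\begin{question}
    For which non-abelian simple groups $T$ does every almost simple group with socle $T$, other than $T$ itself, have the Gasch\"utz property?
\end{question}

\section{Preliminaries}\label{sec:2}

We write $x^y=y^{-1}xy$, and automorphisms act on the right. The center and the derived subgroup of a group $N$ are denoted by $\ZZ(N)$ and $N'$. The map $\iota\colon N\to\Aut(N)$ is a homomorphism with kernel $\ZZ(N)$, and $\iota(n)^\alpha=\iota(n^\alpha)$ for $\alpha\in\Aut(N)$. For $N\trianglelefteq G$, we say that $G$ \emph{splits modulo $N'$} if $G/N'$ splits over $N/N'$. This means that some $C\leq G$ satisfies $G=NC$ and $N\cap C=N'$.

The first lemma is the standard Sylow form of Theorem~\ref{thm:G}. It holds because the class of the extension in $\mathrm{H}^2(G/B,B)$ is annihilated by each index $|G:BP|$, and these indices have greatest common divisor $1$.

\begin{lemma}[\cite{G1952}]\label{lm:abelian}
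    Let $B$ be an abelian normal subgroup of a group $G$. If $BP$ splits over $B$ for every Sylow subgroup $P$ of $G$, then $G$ splits over $B$.
\end{lemma}

The next observation is the version for complements of the Diamond Lemma~\cite[Lemma~4.1]{QSXZZ2025}.

\begin{lemma}\label{lm:diamond}
    Let $N\trianglelefteq G$ and $L\leq G$. Then every complement of $N\cap L$ in $L$ is a complement of $N$ in $NL$.
\end{lemma}

\begin{proof}
    For such a complement $K$, we have $NK=N(N\cap L)K=NL$ and $N\cap K=(N\cap L)\cap K=1$.
\end{proof}

\begin{lemma}\label{lm:Sylow}
    Let $N\trianglelefteq G$ and $N\leq H\leq G$ with $\gcd(|N|,|G:H|)=1$. If $H$ splits over $N$, then every Sylow subgroup $P$ of $G$ splits over $P\cap N$.
\end{lemma}

\begin{proof}
    By conjugacy, it suffices to treat one Sylow $p$-subgroup for each prime $p$. If $p$ does not divide $|N|$, then $P\cap N=1$ and there is nothing to prove. Otherwise, $p$ does not divide $|G:H|$. Let $K$ be a complement of $N$ in $H$, let $R$ be a Sylow $p$-subgroup of $K$, and let $P$ be a Sylow $p$-subgroup of $H$ containing $R$. Then $P$ is a Sylow $p$-subgroup of $G$. Since $R\cap N=1$ and $|P|=|P\cap N||R|$, the subgroup $R$ is a complement of $P\cap N$ in $P$.
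\end{proof}

The following notation is in force in Sections~\ref{sec:3} and~\ref{sec:4}.

\begin{notation}\label{nota:A}
    Let $N$ be a group, and let $\Inn(N)\leq A\leq\Aut(N)$. An \emph{$A$-overgroup} of $N$ is a group $G$ with $N\trianglelefteq G$ such that every automorphism of $N$ induced by $G$ lies in $A$. A subgroup $M$ of $N$ is \emph{$A$-admissible} if
    \[
        M\text{ is $A$-invariant},\quad N'\leq M,\quad M\cap\ZZ(N)=1,
    \]
    and $\iota(M)$ has a complement in $A$. Let $W=A\ltimes N$, and let $\rho\colon W\to A$ be the conjugation action of $W$ on $N$, so that $\rho(\alpha n)=\alpha\iota(n)$. For $n\in N$ and $M\leq N$, put
    \[
        n^*=\iota(n)n^{-1}\in W\ \text{ and }\ M^*=\{u^*\mid u\in M\}.
    \]
\end{notation}

\begin{lemma}\label{lm:star}
    Under Notation~$\ref{nota:A}$, the following statements hold for $M\leq N$:
    \begin{enumerate}[\rm(a)]
        \item \label{enu:s1} $n\mapsto n^*$ is an isomorphism from $N$ onto $N^*=\ker\rho$;
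        \item \label{enu:s2} $M^*$ is normal in $W$ if and only if $M$ is $A$-invariant;
        \item \label{enu:s3} $M^*\cap N=M\cap\ZZ(N)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We have $\rho(\alpha n^{-1})=1$ if and only if $\alpha=\iota(n)$. Hence $n\mapsto n^*$ is a bijection from $N$ onto $\ker\rho$. In particular, $N^*$ centralizes $N$, and so
    \[
        n_1^*n_2^*=\iota(n_1)n_2^*n_1^{-1}=\iota(n_1)\iota(n_2)n_2^{-1}n_1^{-1}=(n_1n_2)^*.
    \]
    This proves~\eqref{enu:s1}. Part~\eqref{enu:s2} follows since $N$ centralizes $M^*$ and $(n^*)^\alpha=(n^\alpha)^*$ for $\alpha\in A$. Finally, $n^*\in N$ if and only if $n\in\ZZ(N)$, in which case $n^*=n^{-1}$. This gives~\eqref{enu:s3}.
\end{proof}

We close this section with the facts on $\PSL_2(q)$ used in Section~\ref{sec:6}. Let $q=p^f\geq4$ with $p$ prime, let $T=\PSL_2(q)$, and let $\phi$ be the field automorphism induced by the $p$-th power map. Then $\Aut(T)=\PGaL_2(q)=\PGL_2(q)\rtimes\la\phi\ra$. If $p=2$, then $T=\PGL_2(q)$. If $p$ is odd, then $\Out(T)=\la\delta\ra\times\la\phi\ra\cong C_2\times C_f$, where $\delta$ generates $\PGL_2(q)/T$. The next lemma is well known.

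\begin{lemma}[{see~\cite[Lemma~2.9]{QSXZZ2025}}]\label{lm:nonsplit}
    If $p$ is odd and $f$ is even, then the coset of $T$ in $\PGaL_2(q)$ corresponding to $\delta\phi^{f/2}$ contains no involution.
\end{lemma}

\section{A criterion for lifting complements}\label{sec:3}

In this section, we determine when splitting modulo $N'$ always implies splitting. We start with the sufficient condition, whose proof adapts the argument behind Rose's theorem~\cite{R1971}.

\begin{lemma}\label{lm:admissible}
    Let $M$ be an $A$-admissible subgroup of $N$, and let $G$ be an $A$-overgroup of $N$. Then $M$ is normal in $G$, and $G$ splits over $M$. If in addition $G$ splits modulo $N'$, then $G$ splits over $N$.
\end{lemma}

\begin{proof}
    Since $M$ is $A$-invariant, it is normal in $G$. Let $X$ be a complement of $\iota(M)$ in $A$, and let $L$ consist of the elements of $G$ that act on $N$ as elements of $X$. Each $g\in G$ acts as $\iota(u)x$ for some $u\in M$ and $x\in X$, and then $u^{-1}g\in L$. Hence $G=ML$. If $u\in M\cap L$, then $\iota(u)\in\iota(M)\cap X=1$, and so $u\in M\cap\ZZ(N)=1$. Thus $L$ is a complement of $M$ in $G$.

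    Now suppose that $G=NC$ with $N\cap C=N'$. Then $N\cap MC=M(N\cap C)=M$, so $G/M$ splits over $N/M$. The natural isomorphism $L\to G/M$ maps $N\cap L$ onto $N/M$. Therefore $L$ splits over $N\cap L$. As $G=NL$, Lemma~\ref{lm:diamond} shows that $G$ splits over $N$.
\end{proof}

The first test extension is obtained by adjoining a single element. The obstruction it detects is the one found by Sambale~\cite{S2023}.

\begin{lemma}\label{lm:central}
    If $\ZZ(N)\cap N'\neq1$, then $N$ has an $\Inn(N)$-overgroup $N\la a\ra$ that splits modulo $N'$ but does not split over $N$.
\end{lemma}

\begin{proof}
    Take $z\in\ZZ(N)\cap N'$ of prime order $p$, and let $p^k$ be the order of a Sylow $p$-subgroup of $N$. Let $\la a\ra$ be cyclic of order $p^{k+1}$, and let $E=N\la a\ra$ be the central product in which $a^{p^k}$ is identified with $z$. Then $E/N\cong C_{p^k}$. Since $N\cap N'\la a\ra=N'\la z\ra=N'$, the group $E$ splits modulo $N'$.

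    A complement of $N$ in $E$ would contain an element $na$ with $n\in N$ and $(na)^{p^k}=1$. As $a$ is central, this gives $n^{p^k}=z^{-1}$. However, $n^{p^k}$ has order coprime to $p$, a contradiction.
\end{proof}

The second test extension is a quotient of $W$, and it appears in the proof of the main result of this section.

\begin{theorem}\label{thm:criterion}
    Under Notation~$\ref{nota:A}$, the group $N$ has an $A$-admissible subgroup if and only if every $A$-overgroup of $N$ that splits modulo $N'$ splits over $N$.
\end{theorem}

\begin{proof}
    The ``only if'' part is Lemma~\ref{lm:admissible}. Conversely, suppose that every $A$-overgroup splitting modulo $N'$ splits over $N$. Then $\ZZ(N)\cap N'=1$ by Lemma~\ref{lm:central}. Put $D=(N')^*$. By Lemma~\ref{lm:star}, $D$ is a normal subgroup of $W$ that centralizes $N$ and satisfies $D\cap N=1$.

    \textsf{Step 1:} some complement of $N$ in $W$ contains $D$. Identifying $N$ with $ND/D$, we see that $W/D$ is an $A$-overgroup of $N$. The definition of $D$ gives $AD=AN'$. Hence $N(AD)=W$ and
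    \[
        AD\cap ND=(AD\cap N)D=N'D.
    \]
    So $W/D$ splits modulo $N'$, and by assumption $ND/D$ has a complement $K/D$ in $W/D$. Then $W=NK$ and $K\cap N\leq D\cap N=1$, as required.

    Among the complements of $N$ in $W$ that contain $D$, choose $K$ such that $|K\cap N^*|$ is as large as possible. By Lemma~\ref{lm:star}\eqref{enu:s1}, we may write
    \[
        K\cap N^*=M^*\ \text{ with }\ N'\leq M\leq N.
    \]
    We show that $M$ is $A$-admissible.

    \textsf{Step 2:} $M$ is $A$-invariant and $M\cap\ZZ(N)=1$. The subgroup $M^*$ is normalized by $K$ and centralized by $N$, so it is normal in $W=NK$. Also $M^*\cap N\leq K\cap N=1$. Both claims now follow from Lemma~\ref{lm:star}.

    \textsf{Step 3:} $\rho(K)$ is a complement of $\iota(M)$ in $A$. By Step~2, $|\iota(M)|=|M|$. Hence
    \[
        |\rho(K)|=|K|/|M^*|=|A|/|\iota(M)|,
    \]
    and it remains to prove that $\rho(K)\cap\iota(M)=1$.

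    For $\alpha\in A$, let $\gamma(\alpha)$ be the unique element of $N$ with $\alpha\gamma(\alpha)\in K$. Since $K$ is a subgroup containing $M^*$, we have
    \begin{equation}\label{eq:gamma}
        \gamma(\alpha\beta)=\gamma(\alpha)^\beta\gamma(\beta)\ \text{ and }\ \gamma(\iota(u))=u^{-1}
    \end{equation}
    for all $\alpha,\beta\in A$ and $u\in M$. Define $\tau\colon K\to W$ by $\tau(k)=k\gamma(\rho(k))$. For $k,\ell\in K$, we derive from~\eqref{eq:gamma} that
    \[
        \tau(k)\tau(\ell)=k\ell\,\gamma(\rho(k))^{\rho(\ell)}\gamma(\rho(\ell))=k\ell\,\gamma(\rho(k\ell))=\tau(k\ell).
    \]
    Thus $\tau$ is a homomorphism. As $\tau(k)\in kN$ for each $k\in K$, the map $\tau$ is injective, and $\tau(K)$ is again a complement of $N$ in $W$. Moreover, $\tau$ fixes each element of $M^*$, because $M^*\leq\ker\rho$ and $\gamma(1)=1$. Therefore $D\leq M^*\leq\tau(K)\cap N^*$, and the choice of $K$ forces
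    \begin{equation}\label{eq:max}
        \tau(K)\cap N^*=M^*=\tau(M^*).
    \end{equation}

    Now suppose that $\rho(k)=\iota(u)$ with $k\in K$ and $u\in M$. By~\eqref{eq:gamma}, $\tau(k)=ku^{-1}$, and so $\rho(\tau(k))=\iota(u)\iota(u^{-1})=1$. Hence $\tau(k)\in\tau(K)\cap N^*$. It follows from~\eqref{eq:max} and the injectivity of $\tau$ that $k\in M^*$, which gives $\rho(k)=1$. This completes the proof.
\end{proof}

\section{Wreath products and proof of Theorem~\ref{thm:main}}\label{sec:4}

The following lemma shows that a failure to lift a complement from $N/N'$ can be hidden from a subgroup of any prescribed index $m>1$ coprime to $|N|$. Wreath products with a cyclic top group of coprime order already occur in the counterexamples of~\cite{S2023}, and our construction is modeled on those. The new point is that it applies to every extension that splits modulo $N'$.

\begin{lemma}\label{lm:wreath}
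    Let $m>1$ be coprime to $|N|$, and let $E$ be an $A$-overgroup of $N$ that splits modulo $N'$ but not over $N$. Then there exist an $A$-overgroup $G$ of $N$, of order $m|E||N|^m$, and a subgroup $H$ with $N\leq H\trianglelefteq G$ and $G/H\cong C_m$, such that $H$ splits over $N$ and $G$ does not.
\end{lemma}

\begin{proof}
    Write $E\wr C_m=E^m\rtimes\la t\ra$, where $t$ shifts the coordinates cyclically, and let
    \[
        Y=\{(e_1,\ldots,e_m)\in E^m\mid e_1N=\cdots=e_mN\}\ \text{ and }\ S=Y\rtimes\la t\ra.
    \]
    The map $\pi\colon S\to E/N$ sending $(e_1,\ldots,e_m)t^i$ to $e_1N$ is a surjective homomorphism. Put
    \[
        G=\{(e,s)\in E\times S\mid eN=\pi(s)\}\ \text{ and }\ H=\{(e,s)\in G\mid s\in Y\}.
    \]
    We identify $N$ with $N\times1$, the kernel of the projection of $G$ onto $S$. Then $|G|=|N||S|=m|E||N|^m$. Since $(e,s)$ acts on $N$ as $e$ does, $G$ is an $A$-overgroup of $N$. Clearly $N\leq H\trianglelefteq G$ and $G/H\cong C_m$. Moreover,
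    \[
        \{(e_1,(e_1,\ldots,e_m))\mid(e_1,\ldots,e_m)\in Y\}
    \]
    is a complement of $N$ in $H$.

    Suppose for a contradiction that $N$ has a complement in $G$. Such a complement projects isomorphically onto $S$. Hence it has the form $\{(\lambda(s),s)\mid s\in S\}$ for a homomorphism $\lambda\colon S\to E$ with
    \begin{equation}\label{eq:lambda}
        \lambda(s)N=\pi(s)\ \text{ for each }\ s\in S.
    \end{equation}
    In particular, $\lambda(t)\in N$. Since $t^m=1$ and $m$ is coprime to $|N|$, we obtain $\lambda(t)=1$.

    For $n\in N$ and $1\leq i\leq m$, let $\varepsilon_i(n)\in Y$ have $n$ in coordinate $i$ and $1$ elsewhere. The elements $\varepsilon_1(n),\ldots,\varepsilon_m(n)$ are conjugate under $\la t\ra$, so they have a common image $\mu(n)$ under $\lambda$. This defines a homomorphism $\mu\colon N\to E$. For $n_1,n_2\in N$, the elements $\varepsilon_1(n_1)$ and $\varepsilon_2(n_2)$ commute, and hence so do $\mu(n_1)$ and $\mu(n_2)$. Therefore $N'\leq\ker\mu$, and
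    \begin{equation}\label{eq:kill}
        \lambda(n,\ldots,n)=\mu(n)^m=1\ \text{ for each }\ n\in N'.
    \end{equation}

    Take $C\leq E$ with $E=NC$ and $N\cap C=N'$, and let $K$ be the image of the homomorphism $C\to E$ given by $c\mapsto\lambda(c,\ldots,c)$. By~\eqref{eq:lambda}, $NK=NC=E$. By~\eqref{eq:kill}, $|K|\leq|C/N'|=|E/N|$. Thus $K$ is a complement of $N$ in $E$, contrary to the hypothesis.
\end{proof}

We can now prove the relative form of the main theorem.

\begin{theorem}\label{thm:relative}
    Under Notation~$\ref{nota:A}$, let $m>1$ be coprime to $|N|$. Then the following statements are equivalent, where $G$ ranges over the $A$-overgroups of $N$:
    \begin{enumerate}[\rm(a)]
        \item \label{enu:ra} $N$ has an $A$-admissible subgroup;
        \item \label{enu:rb} if $G$ splits modulo $N'$, then $G$ splits over $N$;
        \item \label{enu:rc} if every Sylow subgroup $P$ of $G$ splits over $P\cap N$, then $G$ splits over $N$;
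        \item \label{enu:rd} if $N\leq H\leq G$ with $\gcd(|N|,|G:H|)=1$ and $H$ splits over $N$, then $G$ splits over $N$;
        \item \label{enu:re} if $N\leq H\trianglelefteq G$ with $G/H\cong C_m$ and $H$ splits over $N$, then $G$ splits over $N$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Statements~\eqref{enu:ra} and~\eqref{enu:rb} are equivalent by Theorem~\ref{thm:criterion}.

    Assume~\eqref{enu:rb}, and suppose that every Sylow subgroup $P$ of $G$ splits over $P\cap N$. By Lemma~\ref{lm:diamond}, each $NP$ splits over $N$, and so each $NP/N'$ splits over $N/N'$. Applying Lemma~\ref{lm:abelian} to $N/N'$ in $G/N'$, we see that $G$ splits modulo $N'$. Hence $G$ splits over $N$, which proves~\eqref{enu:rc}.

    Next,~\eqref{enu:rc} implies~\eqref{enu:rd} by Lemma~\ref{lm:Sylow}, and~\eqref{enu:re} is a special case of~\eqref{enu:rd}. Finally,~\eqref{enu:re} implies~\eqref{enu:rb} by Lemma~\ref{lm:wreath}.
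\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
    Apply Theorem~\ref{thm:relative} with $A=\Aut(N)$. In this case, every group containing $N$ as a normal subgroup is an $A$-overgroup, and the $A$-invariant subgroups of $N$ are the characteristic ones.
\end{proof}

From now on, \emph{admissible} means $\Aut(N)$-admissible.

\begin{remark}
    If $N$ is perfect, then the only candidate for an admissible subgroup is $N$ itself, and we recover the result of~\cite{S2023} on perfect groups. If $N$ is nilpotent and non-abelian, then $\ZZ(N)\cap N'\neq1$ and there is no candidate.
\end{remark}

\section{Local complements, direct products, and proof of Theorem~\ref{thm:product}}\label{sec:5}

By~\cite{HBZ2018}, a normal subgroup $N$ is a perfect code of $G$ if and only if, for each $a\in G\setminus N$ with $a^2\in N$, the coset $aN$ contains an involution. In the language of~\cite{QSXZZ2025}, this says that $N$ has a complement in each such $N\la a\ra$. Theorem~\ref{thm:main} makes these local complements into a test for the Gasch\"utz property.

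\begin{corollary}\label{cor:local}
    Let $N$ be a normal subgroup of $G$, and suppose that $N$ has the Gasch\"utz property. Then the following statements hold:
    \begin{enumerate}[\rm(a)]
        \item \label{enu:la} if $a\in G$ and $\la a\ra\cap N\leq N'$, then $N$ has a complement in $N\la a\ra$;
        \item \label{enu:lb} $N$ is a perfect code of $G$ if and only if $N/N'$ is a perfect code of $G/N'$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    (a) The subgroup $N'\la a\ra$ meets $N$ in $N'$. Thus $N\la a\ra$ splits modulo $N'$, and Theorem~\ref{thm:main}\eqref{enu:b} applies.

    (b) Let $a\in G\setminus N$ with $a^2\in N$. By the criterion above, it suffices to show that $aN$ contains an involution if and only if it contains an element $b$ with $b^2\in N'$. One direction is trivial. For the other, $\la b\ra\cap N=\la b^2\ra\leq N'$, so~\eqref{enu:la} provides a complement of $N$ in $N\la b\ra=N\la a\ra$. This complement is generated by an involution in $aN$.
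\end{proof}

The next example gives an explicit obstruction for the group of order $144$.

\begin{example}\label{ex:144}
    Let $F=V\rtimes Q_8$, where $V=\FF_3^2$ and $Q_8\leq\SL_2(3)$, and let $N=F\times\la c\ra$ with $|c|=2$. Then $N'=F'=V\rtimes\ZZ(Q_8)$. Choose $i\in Q_8$ of order $4$ and a homomorphism $\lambda\colon F\to\la c\ra$ with $\lambda(i)=c$. Let $\la b\ra\cong C_4$ act on $N$ by
    \[
        (xy)^b=x\lambda(x)y\ \text{ for }\ x\in F\text{ and }y\in\la c\ra.
    \]
    Then $b^2c$ is a central involution of $N\rtimes\la b\ra$ outside $N$. Factoring it out yields a group $E=N\la b\ra$ with $|E:N|=2$ and $b^2=c$. In $E$, we have
    \[
        (bxy)^2=b^2(xy)^b(xy)=x^2\lambda(x)c.
    \]
    If $x^2=1$, then $x\in F'$ and so $\lambda(x)=1$. Hence $bN$ contains no involution. On the other hand, $(bi)^2=i^2\in N'$. By Corollary~\ref{cor:local}, $N$ does not have the Gasch\"utz property. Applying Lemma~\ref{lm:wreath} to $E$ with $m=5$, we obtain a solvable group $G$ of order $10\cdot144^6$ that does not split over $N$, although a normal subgroup of index $5$ does.\qed
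\end{example}

\begin{proof}[Proof of Theorem~$\ref{thm:product}$]
    Let $N=F\times B$, so that $N'=F'$ and $B\leq\ZZ(N)$.

    (a) By Theorem~\ref{thm:main}, $N$ has an admissible subgroup $M$. Let $xy\in M$ with $x\in F$ and $y\in B$. Suppose that $x\notin F'$. The hypothesis on exponents provides a homomorphism $\lambda\colon F\to B$ with $\lambda(x)\neq1$. The map $uv\mapsto u\lambda(u)v$, for $u\in F$ and $v\in B$, is an automorphism of $N$. As $M$ is characteristic, it follows that $\lambda(x)\in M\cap\ZZ(N)=1$, a contradiction. Thus $x\in F'\leq M$, and then $y\in M\cap\ZZ(N)=1$. We conclude that $M=F'$.

    Now let $F\trianglelefteq G$. Then $N\trianglelefteq G\times B$, and Lemma~\ref{lm:admissible} gives a complement $L$ of $F'$ in $G\times B$. By Dedekind's law, $L\cap G$ is a complement of $F'$ in $G$.

    (b) Write $F=V\rtimes Q_8$ as in Example~\ref{ex:144}, and note that $F/F'\cong C_2^2$. Since the Sylow $2$-subgroups of $F$ are quaternion, $F'$ has no complement in $F$. If $|B|$ is even, then~\eqref{enu:pa} shows that $N$ does not have the Gasch\"utz property.

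    Assume that $|B|$ is odd. Then $F$ is generated by the $2$-elements of $N$, and $B=\ZZ(N)$. Hence both factors are characteristic in $N$, and $\Aut(N)=\Aut(F)\times\Aut(B)$.

    The group $\AGL_2(3)$ contains $F$ as a normal subgroup and acts faithfully on it. Conversely, $V$ permutes the nine Sylow $2$-subgroups of $F$ transitively. An automorphism of $F$ stabilizing $Q_8$ is determined by its action on $V$, because $Q_8$ is faithful on $V$. Thus $|\Aut(F)|\leq9|\GL_2(3)|$, and so $\Aut(F)=\AGL_2(3)$.

    As $Q_8$ is regular on the nonzero vectors of $V$, the stabilizer $X$ in $\GL_2(3)$ of a nonzero vector is a complement of $F$ in $\AGL_2(3)$. Therefore $X\times\Aut(B)$ is a complement of $\iota(F)$ in $\Aut(N)$. Hence $F$ is admissible, and $N$ has the Gasch\"utz property by Theorem~\ref{thm:main}.
\end{proof}

\section{Almost simple groups and proof of Theorem~\ref{thm:AS}}\label{sec:6}

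Let $T\leq N\leq A=\PGaL_2(q)$, and use bars for images in $\overline{A}=A/T=\Out(T)$. Since $\overline{A}$ is abelian, $N'=T$ and every subgroup between $T$ and $A$ is normal in $A$. Moreover, $\ZZ(N)=1$, and $\Aut(N)$ is the normalizer of $N$ in $\Aut(T)$, which is $A$. Hence Theorem~\ref{thm:main} takes the following form.

\begin{lemma}\label{lm:AS}
    The group $N$ has the Gasch\"utz property if and only if there exist subgroups $M$ and $X$ of $A$ such that
    \[
        T\leq M\leq N,\quad X\cap T=1,\ \text{ and }\ \overline{A}=\overline{M}\times\overline{X}.
    \]
\end{lemma}

\begin{proof}
    The admissible subgroups of $N$ are the subgroups $M$ with $T\leq M\leq N$ that have a complement in $A$. For such $M$, a subgroup $X$ is a complement exactly when $X\cap T=1$ and $\overline{A}=\overline{M}\times\overline{X}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:AS}$]
    If $p=2$, then $M=T$ and $X=\la\phi\ra$ satisfy the condition in Lemma~\ref{lm:AS}. Assume that $p$ is odd, so that $\overline{A}=\la\delta\ra\times\la\phi\ra$. Its involutions are $\delta$ and, when $f$ is even, $\phi^{f/2}$ and $\delta\phi^{f/2}$.

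    Suppose first that $\overline{N}$ contains an involution outside $\la\phi\ra$. Let $\overline{M}$ be generated by this involution, and let $X=\la\phi\ra$. Then $N$ has the Gasch\"utz property by Lemma~\ref{lm:AS}.

    For the rest of the proof, assume that $\overline{N}$ has no involution outside $\la\phi\ra$. Let $S$ be the Sylow $2$-subgroup of $\overline{N}$. Since $S\cap\la\delta\ra=1$, we have $|S|\leq f_2$.

    \textsf{Case 1:} $|S|=f_2$. Let $\FF$ be the subfield of $\FF_q$ of order $p^{f_2}$, and let $\nu$ be a non-square in $\FF$. As $\FF_q$ has odd degree over $\FF$, the element $\nu$ is a non-square in $\FF_q$. Hence the image $d$ in $\PGL_2(q)$ of
    \[
        \begin{pmatrix}0&1\\-\nu&0\end{pmatrix}
    \]
    is an involution outside $T$, and it commutes with $\phi^{f_2}$. Put $X=\la d\ra\times\la\phi^{f_2}\ra$. Then $X\cap T=1$ and $\overline{X}=\la\delta\ra\times\la\phi^{f_2}\ra$, so that $\overline{A}=S\times\overline{X}$. By Lemma~\ref{lm:AS} with $\overline{M}=S$, the group $N$ has the Gasch\"utz property.

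    \textsf{Case 2:} $|S|<f_2$. Then $f$ is even. Suppose for a contradiction that there exist $M$ and $X$ as in Lemma~\ref{lm:AS}.

    We claim that $|\overline{M}|$ is odd. Otherwise, $\phi^{f/2}\in\overline{M}$ and $f_2\geq4$. The group $\overline{A}=\overline{M}\times\overline{X}$ has an element of order $f_2$, while $\overline{M}$ has none. So $\overline{X}$ has an element of order $f_2$. As $f_2\geq4$, every element of $\overline{A}$ of this order has $\phi^{f/2}$ as a power. Thus $\phi^{f/2}\in\overline{M}\cap\overline{X}$, which is impossible.

    By the claim, $\overline{X}$ contains the Sylow $2$-subgroup of $\overline{A}$, and in particular it contains $\delta\phi^{f/2}$. Since $X\cap T=1$, the corresponding element of $X$ is an involution. This contradicts Lemma~\ref{lm:nonsplit}. Therefore $N$ does not have the Gasch\"utz property in this case, and the proof is complete.
\end{proof}

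\begin{thebibliography}{99}

\bibitem{B1978}
A. Brandis, Verschr\"ankte Homomorphismen endlicher Gruppen, \emph{Math. Z.} 162 (1978), 205--217.

\bibitem{CWX2020}
J. Chen, Y. Wang and B. Xia, Characterization of subgroup perfect codes in Cayley graphs, \emph{Discrete Math.} 343 (2020), 111813.

\bibitem{G1952}
W. Gasch\"utz, Zur Erweiterungstheorie der endlichen Gruppen, \emph{J. Reine Angew. Math.} 190 (1952), 93--107.

\bibitem{HBZ2018}
H. Huang, B. Xia and S. Zhou, Perfect codes in Cayley graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 548--559.

\bibitem{H1967}
B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{QSXZZ2025}
S. Qiao, N. Su, B. Xia, Z. Zhang and S. Zhou, Which maximal subgroups are perfect codes?, arXiv preprint, July 2025.

\bibitem{R1971}
J. S. Rose, Splitting properties of group extensions, \emph{Proc. London Math. Soc. (3)} 22 (1971), 1--23.

\bibitem{S2023}
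B. Sambale, On the converse of Gasch\"utz' complement theorem, \emph{J. Group Theory} 26 (2023), 931--949.

\bibitem{S1970}
L. A. \v Semetkov, On the existence of $\Pi$-complements to normal subgroups of finite groups, \emph{Dokl. Akad. Nauk SSSR} 195 (1970), 50--52.

\end{thebibliography}

\end{document}
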